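\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Optimal Higgs Boson Mass Bounds in Seesaw Models\\[2mm]
with Arbitrary Flavor Structure\\[2mm]
and Non-Minimal Gravitational Coupling}

\vspace{1cm}
{\bf Abstract}
\end{center}

Vacuum stability bounds in type I and type III seesaw models have so far been
obtained for special Yukawa matrices or from numerical scans. We minimize the
bound analytically over all complex Yukawa matrices that give the same light
neutrino masses, for any number of non-degenerate heavy fermions and a cutoff
$\Lambda=m_P/\xi$. For the nonlinear one-loop renormalization group equations,
with heavy masses between $10^9$ GeV and $\Lambda/100$ and explicit weak
coupling conditions, the optimum is the diagonal matrix that pairs the $i$-th
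heaviest light neutrino with the $i$-th lightest heavy fermion. In type I this
is exact at a fixed lightest heavy mass. At a fixed spectrum it holds up to a
percent-level rescaling of the two smaller light masses. The result also covers
the metastability bound. We further derive a closed inequality for every heavy
spectrum, and show that degenerate triplets with negligible Yukawa couplings
give the lowest Higgs mass bound in type III.

\newpage

With the Higgs boson mass measured to be $m_H\simeq125.2$ GeV, the stability of
the electroweak vacuum has become a test of physics beyond the standard model
(SM). For $M_t=172.4$ GeV and $\alpha_S=0.1180$, the SM quartic coupling stays
positive up to the Planck scale only if $m_H\geq128.0$ GeV \cite{Hiller}. The
vacuum is then long-lived but close to the stability boundary \cite{Buttazzo},
and new Yukawa couplings can change its fate.

Such couplings are present in the type I \cite{typeI} and type III
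\cite{typeIII} seesaw, whose effect on the Higgs mass bounds was studied in
\cite{Casas,GOS}. He, Okada and Shafi \cite{HOS} added the coupling
$\xi H^\dagger H{\cal R}$, which for $\xi\gtrsim1$ lowers the cutoff to
\cite{cutoff}
\begin{equation}
\Lambda=m_P/\xi,\qquad m_P=2.4\times10^{18}\ {\rm GeV}.
\end{equation}
They took three degenerate heavy fermions and a real Yukawa matrix. They found
that the stability bound rises with the Yukawa couplings, and that light
triplets can lower it to about 121 GeV. Later work raised the loop order and
included the vacuum lifetime and complex couplings \cite{later}. The most
complete high-scale studies known to us are Ref.~\cite{IPT}, with two
hierarchical singlets, and Ref.~\cite{CS}, with two or three singlets and
gravitational corrections. Both sample the Casas--Ibarra matrix \cite{CI}
numerically. That parameter space is not compact and grows with the number of
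heavy fermions, so a scan cannot exclude a special texture with a weaker bound.
An extremization over it was carried out in \cite{CFV} for the correction to
the Higgs mass parameter, which is quadratic in the Yukawa couplings and
requires no running.

In this paper we solve the optimization problem for the running quartic
coupling. We prove that a single diagonal model bounds all the others. In
particular, the degenerate real type I model of \cite{HOS} gives the exact
minimum at a given lightest heavy mass. We then obtain a closed inequality
that needs no restriction on the spectrum.

We consider $n$ singlets (type I) or triplets (type III) with masses
$M_1\leq\dots\leq M_n$. We take $n\geq3$; the case $n=2$ is included by adding
a completely decoupled state of mass $M_2$. Let $y_j\in\mathbb C^3$ be the
Yukawa vector of the $j$-th fermion at $\mu=M_j$. We normalize it so that in
both types, before running,
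\begin{equation}
{\bf M}_\nu=\frac{v^2}{2}\kappa,\qquad
\kappa=\sum_j\frac{y_jy_j^T}{M_j},\qquad v=246\ {\rm GeV}.
\end{equation}
The light masses are labeled in \emph{decreasing} order, $m_1\geq m_2\geq m_3$.

Let $S=YY^\dagger$, where $Y$ contains the fermions lighter than $\mu$, and let
$\kappa(\mu)$ be the coefficient of the dimension five operator generated by
the others. Write $x=y_t^2$, $\Gamma=6x+2a\,\tr S$ and $N=16\pi^2$. A prime
denotes the derivative with respect to $t=(\ln\mu)/N$. For the potential
$\frac\lambda2(H^\dagger H)^2$, the renormalization group equations (RGEs) are
\cite{GOS,Antusch,CDGR}
\begin{align}
x'&=(3x+\Gamma-G_t)x,\qquad S'=bS^2+(\Gamma-G_\nu)S,\nonumber\\
\kappa'&=C(S\kappa+\kappa S^T)+(\Gamma+2\lambda-3g_2^2)\kappa,\label{rge}\\
\lambda'&=12\lambda^2+(2\Gamma-A)\lambda+G-12x^2-4c\,\tr S^2.\nonumber
\end{align}
Here
\[
A=\tfrac95g_1^2+9g_2^2,\quad
G=\tfrac94\left(\tfrac3{25}g_1^4+\tfrac25g_1^2g_2^2+g_2^4\right),\quad
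G_t=\tfrac{17}{10}g_1^2+\tfrac92g_2^2+16g_3^2,
\]
\[
\begin{array}{l|ccccc}
&a&b&c&C&G_\nu\\ \hline
\mbox{type I}&1&3&1&1/2&\frac9{10}g_1^2+\frac92g_2^2\\[1mm]
\mbox{type III}&3&5&5&3/2&\frac9{10}g_1^2+\frac{33}2g_2^2
\end{array}
\]
The gauge beta function coefficients are $(41/10,-19/6,-7)$, and each triplet
lighter than $\mu$ adds $4/3$ to the second. On crossing $t_j=(\ln M_j)/N$
upward,
\begin{equation}
S\to S+y_jy_j^\dagger,\qquad\kappa\to\kappa-y_jy_j^T/M_j,\label{match}
\end{equation}
and $\kappa=0$ above $M_n$. Just below $M_1$ we choose the lepton basis in which
$\kappa={\rm diag}(\kappa_1,\kappa_2,\kappa_3)$. Then $\kappa_i$ is $2m_i/v^2$
times a common SM running factor.

Our inequalities are exact statements about Eqs.~(\ref{rge}) and (\ref{match}).
These sum the leading logarithms. They omit the light fermion Yukawa couplings,
higher loops and finite threshold corrections. We have also dropped two effects
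of the size of threshold corrections. One is the factor $s(\mu)$ of \cite{HOS},
which differs from 1 by at most $6\mu^2/\Lambda^2$. The other consists of the
terms between thresholds found in \cite{Zhang}. They cancel in the RGE of the
total neutrino mass matrix, and in $Y$ and $\lambda$ their logarithm
$\ln(M_{j+1}/M_j)$ is multiplied by $M_j/M_{j+1}$.

We compare an arbitrary model with an \emph{aligned model}, denoted by a star.
It has the same gauge couplings and the same $x$ and $\lambda$ at $M_1$. Its
couplings $x_*$, $\lambda_*$ and $S_*={\rm diag}(h_1,h_2,h_3)$ obey
Eq.~(\ref{rge}). The entry $h_i$ vanishes below a threshold $\bar M_i$, where it
starts from
\begin{equation}
h_i(\bar t_i)=\bar M_i\kappa_i
\exp\int_{t_1}^{\bar t_i}(\Gamma_*+2\ell-3g_2^2)\,dt.\label{aligned}
\end{equation}
One may choose either $\bar M_i=M_i$ for all $i$, or $\bar M_i=M_1$ for all $i$.
The function $\ell(t)$ is any lower bound on $\lambda(t)$, for instance
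$\ell=0$ if the vacuum is stable. Define
\[
Z=\exp\Big(-\int_{t_1}^t\Gamma\,dt\Big),\qquad
Z_*=\exp\Big(-\int_{t_1}^t\Gamma_*\,dt\Big),\qquad
\lambda_G=\sqrt{G/20}.
\]

Our main result is the following. \emph{Let $M_1\geq10^9$ GeV and
$100M_n\leq\mu\leq m_P$. Suppose that between $M_1$ and $\mu$}
\begin{gather}
\tfrac14\leq g_1^2,g_2^2\leq\tfrac25,\qquad g_3^2\leq\tfrac12,\qquad
x_*\leq\tfrac12,\qquad bh_i\leq6,\qquad a\,\tr S_*\leq3,\label{weak}\\
|\lambda_*|\leq\lambda_G,\qquad
-\lambda_G\leq\ell\leq\lambda\leq\lambda_G.\label{band}
\end{gather}
\emph{Then $Z\leq Z_*$ and $Z^2\lambda\leq Z_*^2\lambda_*$ at $\mu$. In
particular,}
\begin{equation}
\lambda_*(\mu)\leq0\quad\Longrightarrow\quad
\lambda(\mu)\leq\lambda_*(\mu).\label{main}
\end{equation}

No bound is assumed on the Yukawa couplings of the arbitrary model. The gauge
conditions hold in type I, and in type III with up to three triplets. In these
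cases $0.27\leq G\leq0.45$, so $\lambda_G\geq0.116$. To see what
Eq.~(\ref{band}) requires, use $\tr S^2\geq(\tr S)^2/3$ and the Cauchy--Schwarz
inequality, which give $12x^2+4c\,\tr S^2\geq\Gamma^2/8.4$. Thus
\begin{equation}
\lambda'\leq12\lambda^2-A\lambda+G+2\Gamma\lambda-\Gamma^2/8.4
\leq20.4\lambda^2-A\lambda+G.\label{apriori}
\end{equation}
Since $A\geq2.7$, we have $\lambda'\leq G$ for $0\leq\lambda\leq0.13$. The range
of $t$ is at most $0.137$. Hence the upper limits in Eq.~(\ref{band}) are
automatic if $\lambda(M_1)\leq0.05$, as is the case near the measured Higgs
mass. A model that violates the lower limit already fails both the stability
condition and the flat space lifetime condition $\lambda\gtrsim-0.1$ \cite{IRS}.

A direct comparison of beta functions cannot prove Eq.~(\ref{main}). A model may
generate $m_1$ at $M_n$ instead of $M_1$, and it then has smaller couplings
than the aligned model over many decades. We must show that this advantage is
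always lost afterwards. We first turn the seesaw relation into inequalities for
the $y_j$. We then derive a linear system for the differences between the two
models, and finally estimate its solutions over two decades in $\mu$.

Define $L$ by $L'=CSL$ and $L(t_1)=1$. Since $L^\dagger L$ is nondecreasing,
$\|L^{-1}\|\leq1$. With $K=\exp\int_{t_1}^t(2\lambda-3g_2^2)dt$, the matrix
$(Z/K)L^{-1}\kappa(L^{-1})^T$ is constant between thresholds. Summing its jumps
gives
\begin{equation}
\hat\kappa\equiv{\rm diag}(\kappa_1,\kappa_2,\kappa_3)=\sum_jz_jz_j^T,\qquad
z_j=\Big(\frac{Z}{KM_j}\Big)^{1/2}L^{-1}y_j\,\Big|_{t_j}.
\end{equation}
Put $\omega=\mu\exp\int_{t_1}^t(2\ell-3g_2^2)dt$. At the respective thresholds,
\begin{equation}
Zy_jy_j^\dagger\geq\omega\,Lz_jz_j^\dagger L^\dagger,\qquad
Z_*h_i=\omega\kappa_i.\label{jumps}
\end{equation}
Also $\omega'\geq(N-G_\nu)\omega$, because $G_\nu-3g_2^2\geq0.6>2\lambda_G$.

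Let $w_j={\rm Re}\,z_j$. For every real vector $e$,
\begin{equation}
e^T\hat\kappa e=\sum_j{\rm Re}\,(e\cdot z_j)^2\leq\sum_j(e\cdot w_j)^2.
\label{real}
\end{equation}
Choose real subspaces $V_1\supset V_2\supset V_3$ of dimensions $3,2,1$, with
$V_i$ orthogonal to $w_j$ for all $j<i$. For each $I\subset\{1,2,3\}$ there are
orthonormal vectors $e_i^I\in V_i$, $i\in I$, such that
\begin{equation}
\sum_{i\in I,\,i\geq l}(e_i^I)^T\hat\kappa\,e_i^I
\geq\sum_{i\in I,\,i\geq l}\kappa_i\qquad\mbox{for every }l,\label{tail}
\end{equation}
and whose span increases with $I$. This is the construction behind Wielandt's
minimax principle \cite{Bhatia}. For generic $V_i$, take $u_i\in V_i$ whose last
nonzero component is the $i$-th. Orthonormalize the $u_i$, $i\in I$, in
decreasing order of $i$ to obtain the $e_i^I$. The left side of
Eq.~(\ref{tail}) is the trace of $\hat\kappa$ on the span of the $u_i$ with
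$i\in I$, $i\geq l$. Orthonormalizing these in increasing order gives vectors
supported on the first $i$ components, with expectation values at least
$\kappa_i$. This proves Eq.~(\ref{tail}). Non-generic $V_i$ follow by
perturbing them and taking a convergent subsequence.

Call $i$ \emph{active} if $t>\bar t_i$. All nonzero $h_i$ obey the same scalar
equation. If we continue them backward to $t_1$ with this equation, the
resulting curves never cross. Denote them in decreasing order by
$\tilde h_1\geq\tilde h_2\geq\tilde h_3$, and set $\tilde h_4=0$. Let $I_k$ be
the set of original labels of the $k$ highest curves. Define
$d_k=\tilde h_k-\tilde h_{k+1}$ if $I_k$ has an active member, and $d_k=0$
otherwise.

We also need a lower triangular matrix $B$. Set $B_{3l}=d_l$. For $k=1,2$, let
$B_{kk}$ be the smallest active $h_i$ with $i\in I_k$, or zero if there is none.
Set $B_{21}=d_1$ if both members of $I_2$ are active, and $B_{21}=0$ otherwise.
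The entries are nonnegative, the row sums are at most $\max_ih_i$, and
\begin{equation}
h_i=\sum_{l\leq k:\ i\in I_l}B_{kl}\qquad
\mbox{for every active }i\in I_k.\label{layers}
\end{equation}

For $k=1,2$, let ${\cal S}_k$ be the complex span of the $e_i^{I_k}$ with $i$
active, and let ${\cal S}_3=\mathbb C^3$. Let $P_k$ be the orthogonal projector
onto $(L^\dagger)^{-1}{\cal S}_k$. Define
\begin{align}
\Delta_k&=Z\,\tr P_kS-Z_*\sum_{i\in I_k}h_i,\qquad
\sigma_k=\Delta_k+r_k,\nonumber\\
r_k&=\omega\Big[\sum_{i\in I_k}\sum_{j:\,t_j>t}(e_i^{I_k}\cdot w_j)^2
-\sum_{i\in I_k\ {\rm inactive}}\kappa_i\Big].
\end{align}
The quantity $r_k$ measures the Yukawa coupling that the model has postponed.
If $i$ is inactive, every threshold already passed has $j<i$, and so
$e_i^{I_k}\cdot w_j=0$. Equations (\ref{real}) and (\ref{tail}) therefore give
$r_k\geq0$. Above $M_n$ we have $r_k=0$.

The $\sigma_k$ are nonnegative just below $M_1$, and they never jump downward.
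To see this, treat $\bar t_i$ first when thresholds coincide. At $\bar t_i$ with
$i\in I_k$, $r_k$ rises by $\omega\kappa_i$ and $\Delta_k$ falls by at most that
amount. At $t_j$, $r_k$ falls by
$\omega\sum_{i\in I_k}(e_i^{I_k}\cdot w_j)^2$. Only labels $i\leq j$
contribute, and they are active. By Eq.~(\ref{jumps}), $\Delta_k$ rises by at
least $\omega|P_kLz_j|^2$. The projector $\Pi$ onto ${\cal S}_k$ satisfies
$\Pi=\Pi L^{-1}P_kL$, so $|P_kLz_j|\geq|\Pi z_j|$. The rise thus covers the
fall.

We next derive the linear system. Put
\[
U=Z_*-Z,\quad D=Zx-Z_*x_*,\quad E=Z_*^2\lambda_*-Z^2\lambda,\quad
q_k=\sum_{i\in I_k}h_i^2.
\]
Between thresholds $P_k'=-C[(1-P_k)SP_k+P_kS(1-P_k)]$, which gives
\[
\Delta_k'=-G_\nu\Delta_k+b\left[Z\,\tr(P_kSP_k)^2-Z_*q_k\right]
+(b-2C)Z\,\tr\,P_kS(1-P_k)S.
\]
The last term is nonnegative. In the bracket, pair the eigenvalues $p$ of
$P_kSP_k$ with the active $h_i$, $i\in I_k$, both in decreasing order, and use
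\begin{equation}
Zp^2-Z_*h^2\geq2h(Zp-Z_*h)+h^2U.\label{tangent}
\end{equation}
Let $n_l$ be the number of active members of $I_l$. If $B_{kl}\neq0$, the $n_l$
largest $p$ sum to at least $\tr P_lS$. For $l<3$ this follows from
$P_l\leq P_k$ and ${\rm rank}\,P_l=n_l$, and for $l=3$ from
${\rm rank}\,S\leq n_3$. By Eq.~(\ref{layers}), the bracket is therefore at
least $2\sum_lB_{kl}\Delta_l+q_kU$. The same pairing gives
$Z^2\tr S^2-Z_*^2q_3\geq2Z_*\sum_ld_l\Delta_l$.

The quartic coupling obeys the identity
\begin{equation}
E'=\alpha E+QU+12(Z^2x^2-Z_*^2x_*^2)+4c\,(Z^2\tr S^2-Z_*^2q_3),\label{E}
\end{equation}
where $\alpha=12(\lambda+\lambda_*)-A$ and
$Q=(G-12\lambda\lambda_*)(Z+Z_*)\geq0$. Applying Eq.~(\ref{tangent}) also to
$x$, we arrive at
\begin{align}
\sigma_k'&\geq-G_\nu\sigma_k+2b\sum_lB_{kl}(\sigma_l-r_l)+bq_kU+Nr_k,\nonumber\\
U'&=2a(\sigma_3-r_3)+6D,\nonumber\\
D'&\geq(6x_*-G_t)D+3x_*^2U,\label{system}\\
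E'&\geq\alpha E+QU+24Z_*x_*D+8cZ_*\sum_ld_l(\sigma_l-r_l).\nonumber
\end{align}
For $X=(\sigma_1,\sigma_2,\sigma_3,U,D,E)$ this reads
$X'\geq{\cal A}X+\sum_kr_k\iota_k$, where the vector $\iota_k$ has components
\begin{equation}
\sigma_m=N\delta_{mk}-2bB_{mk},\quad U=-2a\delta_{k3},\quad D=0,\quad
E=-8cZ_*d_k.\label{impulse}
\end{equation}
The off-diagonal entries of ${\cal A}$ are nonnegative, so its propagator
${\cal P}$ has nonnegative entries \cite{Smith}. With $T=(\ln\mu)/N$, it follows
that componentwise
\[
X(T)\geq\sum_k\int_{t_1}^{t_n}r_k(t_0)\,{\cal P}(T,t_0)\,\iota_k(t_0)\,dt_0.
\]
Our result is the statement $U(T),E(T)\geq0$. It is thus enough to show that the
solution of $X'={\cal A}X$ starting from Eq.~(\ref{impulse}) is nonnegative
after a time $\delta=(\ln100)/N\simeq0.02916$. For the rest of the proof,
$\sigma,U,D,E$ denote this solution, and we shift $t_0$ to zero.

Equations (\ref{weak}) and (\ref{band}) imply
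\[
G_\nu\leq7,\quad G_t\leq10.5,\quad A\leq4.32,\quad G\leq0.548,\quad
\lambda_G\leq0.166,\quad\Gamma_*\leq9.
\]
They also give $24\lambda_G\leq A$, so that $-2A\leq\alpha\leq0$. The weight
$F(t)=\exp\int_t^\delta\alpha$, with which sources enter $E(\delta)$, is then
nondecreasing and at most $1.3F(0)$.

Call a nonnegative function \emph{$\gamma$-slow} if its product with
$e^{\gamma t}$ is nondecreasing. If $\chi(t)/(\delta-t)$ is $\gamma$-slow, then
\begin{equation}
\int_0^\delta\chi(t)(\nu t-1)\,dt\geq0\qquad\mbox{for }
(\gamma,\nu)=(31.5,128)\mbox{ or }(17.5,114).\label{kernel}
\end{equation}
Indeed, $\nu t-1$ changes sign once, so it suffices to check
$\chi=(\delta-t)e^{-\gamma t}$. With $y=\gamma\delta$ the condition is
\[
\nu\delta\geq\frac{y(y-1+e^{-y})}{y-2+(y+2)e^{-y}}.
\]
The right side is below $3.51$ at $y=0.92$ and below $3.28$ at $y=0.52$, while
$128\delta>3.73$ and $114\delta>3.32$. Equation (\ref{kernel}) applies in
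particular if $\chi$ itself is $\gamma$-slow. It also applies if
$\chi(t)=\int_t^\delta{\cal K}(u,t)\,du$, where ${\cal K}$ is $\gamma_1$-slow in
$u$ and $\gamma_2$-slow in $t$ with $\gamma_1+\gamma_2\leq\gamma$. This is seen
by substituting $u=t+s(\delta-t)$.

Split $\sigma=\bar\sigma+\sigma^U$. Here $\bar\sigma$ carries the initial data
and evolves without the term $bq_kU$, while $\sigma^U$ is the response to that
term. The RGEs show that $d_l$ and $Z_*d_l$ are 7-slow and that $Z_*x_*$ is
10.5-slow. The kernel giving $D(u)$ in terms of $U(t)$ is 10.5-slow in each
variable. The kernel giving $\sigma^U(u)$ in terms of $U(t)$ is 7-slow in each
variable. For its $t$ dependence, note that $q$ only jumps upward and that
Eq.~(\ref{layers}) gives $q'-(2bB-G_\nu)q=(2\Gamma_*-G_\nu)q$. Finally, as long
as $U\geq-\epsilon$,
\begin{equation}
D\geq-\tfrac34\delta e^{3\delta}\epsilon\geq-0.024\epsilon,\qquad
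a\sigma_m^U\geq-18\delta e^{12\delta}\epsilon\geq-0.75\epsilon,\label{crude}
\end{equation}
and hence $U'\geq2a\bar\sigma_3-1.7\epsilon$.

Let $\phi=\exp\int_0^tG_\nu$. For each $k$ we have $\bar\sigma_m=0$ for $m<k$,
and $\phi\bar\sigma_k\geq N-12>145$. The initial value of $E$ and the source
$\bar\sigma_k$ together contribute to $E(\delta)$ at least
\begin{equation}
8c\,(145\,\delta e^{-7\delta}-1)\,FZ_*d_k\big|_0
\geq19c\,FZ_*d_k\big|_0.\label{direct}
\end{equation}

Consider first $k=3$. Taking $\epsilon=2a$ gives
$U'\geq2a(145e^{-7t}-1.7)>0$. So $U\geq-2a$ persists, and integration yields
$U\geq2a(128t-1)$. In particular $U(\delta)>0$. By Eq.~(\ref{kernel}),
$D(\delta)$ and $\sigma^U(\delta)$ are nonnegative. So are the contributions of
$D$ and $\sigma^U$ to $E(\delta)$, whose kernels have $\gamma=21+10.5$ and
$\gamma=14+7$.

There remains the term $QU$. Let $\bar\Gamma$ be the average of $\Gamma$ over
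$[0,\delta]$. Averaging the first inequality of Eq.~(\ref{apriori}) gives
\[
-0.332/\delta\leq1.6+0.332\,\bar\Gamma-\bar\Gamma^2/8.4,
\]
and so $\bar\Gamma<12$. Thus $Z+Z_*$ falls by at most a factor $e^{0.35}$ on the
interval. Moreover $G$ is 5.1-slow, and $G-12\lambda\lambda_*$ lies between
$0.4G$ and $1.6G$. Hence $FQ$ never falls by more than a factor
$4e^{0.35+5.1\delta}<7$. The positive area under $128t-1$ exceeds the negative
area by the factor $(128\delta-1)^2>7$. Therefore $\int FQU\,dt\geq0$, which
settles $k=3$.

Now take $k<3$ and put $\rho=2bd_k(0)$. If $\rho=0$, the vector $\iota_k$ is
already nonnegative. Otherwise, let $m>k$. If $B_{mk}(0)=0$, which can happen
only for $m=2$, then $\bar\sigma_m\geq0$ throughout. If not, $B_{mk}=d_k$ on the
whole interval and $\bar\sigma_m(0)=-\rho$. As long as all
$\phi\bar\sigma_l\geq-\rho$, we have
$(\phi\bar\sigma_m)'\geq\rho(145e^{-7t}-12)>0$. So this condition persists, and
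\[
\phi\bar\sigma_m\geq\rho(118t-1).
\]
Thus $\bar\sigma_m(\delta)\geq0$, and by Eq.~(\ref{kernel}) its contribution to
$E(\delta)$ is nonnegative. Taking $\epsilon=a\rho/50$ gives
\[
\phi U'\geq2a\rho(118t-1.03)\geq2.06\,a\rho(114t-1).
\]
Then $U\geq-a\rho/100$, so $U\geq-\epsilon$ persists. Equation (\ref{kernel})
with $\gamma=10.5+7$ shows that $U$, $D$ and $\sigma^U$ are nonnegative at
$\delta$.

Their effect on $E$ can be bounded crudely. We have
$Z/Z_*\leq e^{9\times0.137}<3.5$, so $Q\leq4Z_*$. By Eq.~(\ref{crude}) and
$ab=3c$, these three sources lower $E(\delta)$ by at most
\[
1.3\,\delta\,(4+0.3+12)\,\epsilon\,FZ_*\big|_0<0.1c\,FZ_*d_k\big|_0.
\]
This is less than the gain in Eq.~(\ref{direct}). The proof of
Eq.~(\ref{main}) is complete.

We now apply the result to the Higgs boson mass. Both stability and the usual
lifetime criterion have the form $\lambda\geq\lambda_c(\mu)$ with
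$-\lambda_G\leq\lambda_c\leq0$, and we take $\ell=\lambda_c$. If the aligned
model fails the criterion at a scale between $100M_n$ and $\Lambda$, then so
does every Yukawa matrix. Since $x$ and $S$ do not depend on $\lambda$, raising
$\lambda(M_1)$ at fixed $y_j$ and $z_j$ preserves both the criterion and
Eq.~(\ref{jumps}). The hypotheses therefore need only be checked near the
critical $\lambda(M_1)$ of the aligned model. The conversion of $\lambda(M_1)$
to $m_H$ is pure SM running and is common to all models.

Consider first type I with $\bar M_i=M_1$. Then $\ell$ drops out of
Eq.~(\ref{aligned}), and the aligned model is the degenerate real model of
\cite{HOS} with $M_R=M_1$. As long as $12x_*^2>G$ below the cutoff, $\lambda_*$
cannot return to positive values, so its stability is decided at $\Lambda$.
Under the stated conditions, its stability bound is then \emph{the exact
minimum over all $n$, all complex Yukawa matrices and all spectra with
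$M_1=M_R$ and $\xi M_n\leq m_P/100$}.

If the whole spectrum is given, we take $\bar M_i=M_i$, in either type of
seesaw. The aligned model is again an actual seesaw model. Its light masses are
$m_i\exp[2\int_{t_1}^{t_i}(\ell-\lambda_*)dt]$. This leaves $m_1$ unchanged, and
the factor for $m_2$ and $m_3$ lies between $(M_1/M_i)^{0.005}$ and its inverse.
The bound is therefore attained up to this rescaling, which is at most about one
percent per decade of mass splitting.

Some gap between $M_n$ and the cutoff is necessary, since a fermion at
$\Lambda$ can generate $m_1$ without affecting the running at all. Our second
result covers such spectra, and low seesaw scales too. Let the subscript 0
denote the model with the same heavy spectrum and no neutrino Yukawa couplings.
Take any $\ell\leq\lambda$, and now set $\phi=\exp\int_{t_1}^tG_\nu$ and
$\hat M_j=(\omega\phi)(t_j)$. Define
\[
W_k=\int_{t_k}^T\frac{dt}{\phi^2}\,
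\exp\int_t^T[12(\ell+\lambda_0)-A],\qquad
J_i=\min_{i\leq j\leq k}\hat M_j\hat M_kW_k,
\]
with $W_k=0$ for $t_k>T$. \emph{If $12\lambda\lambda_0\leq G$ between $M_1$ and
$\mu$, then for every spectrum and every Yukawa matrix}
\begin{equation}
Z^2\lambda(\mu)\leq Z_0^2\lambda_0(\mu)-4c\sum_{i=1}^3J_i\kappa_i^2.
\label{closed}
\end{equation}

To prove this, define $U$, $D$ and $E$ with model 0 in place of the aligned
model. Then $U'=6D+2aZ\,\tr S$ and the third line of Eq.~(\ref{system}) give
$U,D\geq0$. Equation (\ref{E}) yields $E'\geq\alpha E+4cZ^2\tr S^2$. The matrix
$\phi ZL^{-1}S(L^\dagger)^{-1}$ is nondecreasing between thresholds because
$b\geq2C$, and it jumps by at least $\hat M_jz_jz_j^\dagger$. Hence
\[
\phi^2Z^2\tr S^2\geq\sum_{t_j,t_k<t}\hat M_j\hat M_k|z_j^\dagger z_k|^2.
\]
Put $R_l=\sum_{j\geq l}z_jz_j^\dagger$ and $J_0=0$. Integration gives
\[
\frac{E(T)}{4c}\geq\sum_{j,k}J_{\min(j,k)}|z_j^\dagger z_k|^2
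=\sum_l(J_l-J_{l-1})\,\tr R_l^2.
\]
By Eq.~(\ref{real}), ${\rm Re}\,R_l\geq\hat\kappa$ on $V_l$ for $l\leq3$.
Eigenvalue interlacing \cite{Bhatia} then gives
$\tr R_l^2\geq\sum_{i\geq l}\kappa_i^2$. Since the $J_l$ are nondecreasing,
Eq.~(\ref{closed}) follows.

In type I, model 0 is the SM and $A=2G_\nu$. For a stable vacuum we take
$\ell=0$. Then $\lambda_0\geq0$ and $W_k\geq(T-t_k)/\phi(T)^2$. If
$M_n\leq\Lambda/e$, both $\hat M_k/M_k$ and $M_k\ln(\Lambda/M_k)$ are
nondecreasing in $k$. Stability up to $\Lambda$ therefore requires
\begin{equation}
\lambda_{\rm SM}(\Lambda)\geq\frac1{4\pi^2}\sum_{i=1}^3
\Big(\frac{2\eta_im_iM_i}{v^2}\Big)^2\ln\frac{m_P}{\xi M_i},\label{typeI}
\end{equation}
where, with the limits written as mass scales,
\[
\ln\eta_i=\int_{M_t}^\Lambda6x_0\,dt-\int_{M_t}^{M_i}3g_2^2\,dt
-\int_{M_i}^\Lambda G_\nu\,dt.
\]

In type III, Eq.~(\ref{closed}) shows that Yukawa couplings cannot lower the
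stability bound. Splitting the spectrum cannot lower it either. Move all the
triplets of model 0 down to $M_1$, and denote the new couplings by a bar. Then
$\bar g_2\geq g_2$, and so $\bar x\leq x_0$. Wherever
$\bar\lambda=\lambda_0$,
\[
\bar\lambda'-\lambda_0'=(\bar g_2^2-g_2^2)
\left[\tfrac9{10}g_1^2+\tfrac94(\bar g_2^2+g_2^2)-9\bar\lambda\right]
+12(x_0-\bar x)(x_0+\bar x-\bar\lambda).
\]
This is nonnegative if $\bar\lambda\leq\min(g_2^2/2+g_1^2/10,\,2\bar x)$, and
then $\bar\lambda\geq\lambda_0$. This condition and $12\lambda\lambda_0\leq G$
allow quartic couplings up to about $0.2$ near a TeV. Under them, degenerate
triplets with negligible Yukawa couplings give the lowest bound at given $n$,
$M_1$ and $\xi$. This is the configuration for which Ref.~\cite{HOS} found
121.4 GeV.

We close with the size of these effects in type I. The following numbers are
estimates, since they combine our one-loop inequality with published
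higher-order SM results. For $M_i=10^{14}$ GeV and $\xi=10$, the three integrals
in $\ln\eta_i$ are about $0.49$, $0.18$ and $0.08$ at one loop. The factor
$\eta_i$ changes by roughly one percent per decade in either scale, and we round
it down to $1.2$. In our normalization, $\lambda_{\rm SM}$ near the Planck scale
increases by $0.0058$ per GeV of Higgs mass \cite{Buttazzo}. For
$\xi\lesssim10$ and the inputs of \cite{Hiller}, Eq.~(\ref{typeI}) becomes
\begin{equation}
m_H\gtrsim128.0\ {\rm GeV}+0.17\ {\rm GeV}\sum_{i=1}^3
\Big(\frac{m_i}{0.05\ {\rm eV}}\Big)^2
\Big(\frac{M_i}{10^{14}\ {\rm GeV}}\Big)^2\ln\frac{m_P}{\xi M_i}.
\end{equation}
For the measured Higgs mass, one may instead require $\lambda\gtrsim-0.1$ up to
$\mu\simeq10^{17}$ GeV, where $\lambda_{\rm SM}\simeq-0.02$. This choice suits
small $\xi$, since larger $\xi$ lowers the tunneling scale \cite{CS}. For
$M_n\leq\mu/e$, Eq.~(\ref{closed}) then gives $M_1\lesssim4\times10^{14}$ GeV.
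It also gives $M_2\lesssim3\times10^{15}$ GeV for normal ordering and
$M_2\lesssim4\times10^{14}$ GeV for inverted ordering. These limits are of the
order found in scans \cite{IPT,CS}, and they hold for every texture and any
number of singlets.

In conclusion, we have minimized the seesaw stability and metastability bounds
over the unknown flavor structure, within the one-loop RGEs and the stated
conditions on the couplings. When the heavy fermions lie above $10^9$ GeV and
two decades below the scale at which the vacuum is tested, the optimum pairs the
largest light mass with the smallest heavy mass. Neither complex phases nor the
Yukawa couplings of additional heavy fermions can improve on it, so one
trajectory replaces the scan over Yukawa matrices. For other spectra,
Eq.~(\ref{closed}) gives a texture-independent bound, which need not be
attained. The extension of the exact optimum to two-loop running with finite
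threshold corrections remains open.

\end{document}
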